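# Universal asymptotics and an asymptotically sharp energy threshold for multi-interface solutions of the generalized Cahn–Hilliard flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $k\ge2$, Liu and Yang constructed a symmetric $k$-interface solution of the one-dimensional generalized Cahn–Hilliard equation. We prove that every finite-energy solution that splits into $k$ interfaces has the same asymptotics up to translation, and that this behaviour is stable. It occurs for all data with $k$ zeros and energy below a threshold $\beta_k\sim\kappa/k$, with $\kappa$ explicit. A family of stationary solutions shows that $\kappa$ is optimal.

## 1. Introduction

We study
$$u_t=-\big(\partial_x^2-W''(u)\big)\big(u_{xx}-W'(u)\big),\qquad x\in\mathbb R. \tag{1}$$
The potential $W\in C^\infty(\mathbb R)$ is even and satisfies
$$W(1)=W'(1)=0,\qquad W'<0\text{ on }(0,1),\qquad W''(0)<0,\qquad \inf_{[1,\infty)}W''>0 .$$
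Put $h=W(0)$ and $\mu=\sqrt{W''(1)}$. Let $\omega$ be the odd solution of $\omega''=W'(\omega)$ with $\omega(\pm\infty)=\pm1$, and let $\sigma=\int\omega'^2$. For some $A>0$,
$$\omega(x)=1-Ae^{-\mu x}+O(e^{-2\mu x})\qquad(x\ge0),$$
and this expansion can be differentiated twice [JL1, Proposition 2.1]. For the quartic potential $W=\frac14(1-u^2)^2$ we have $\mu=\sqrt2$, $A=2$ and $\sigma=2\sqrt2/3$.

We work in $X=(-1+H^2)\cup(\omega+H^2)$. Up to the symmetry $u\mapsto-u$, this is the set on which both energies
$$F(u)=\frac12\int\big(u_{xx}-W'(u)\big)^2,\qquad E(u)=\int\frac12u_x^2+W(u)$$
are finite. Equation (1) is the $L^2$ gradient flow of $F$, and it is globally well posed in $X$ (Section 2).

For $a=(a_1<\dots<a_k)$ put
$$z_a=\sum_{j=1}^k(-1)^{j+1}\omega(\cdot-a_j)-\frac{1+(-1)^k}2,\qquad \ell(a)=\min_j(a_{j+1}-a_j),$$
with $\ell(a)=\infty$ if $k\le1$. Let
$$\mathcal U_k(\eta)=\{z_a+\phi:\ \ell(a)>1/\eta,\ \|\phi\|_{H^2}<\eta\}.$$

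**Definition.** A solution in $X$ is a *$k$-cluster* if there are $t_n\to\infty$ and $a^n\in\mathbb R^k$ with $\ell(a^n)\to\infty$ and $\|u(t_n)-z_{a^n}\|_\infty\to0$.

### Previous results

Let $c_*=4\sqrt2\,\mu^3A^2/\sigma$, which equals $48\sqrt2$ for the quartic, and define
$$\Gamma_j(t)=\frac1\mu\Big[\Big(j-\frac{k+1}2\Big)\log(c_*\sqrt t)+\log\frac{(k-j)!}{(j-1)!}\Big],\qquad 1\le j\le k .$$

The best previous result I know is due to Liu and Yang [LY]. For the quartic potential and each $k\ge2$, they construct one $k$-cluster. Its interfaces are symmetric, and its gaps are $\Gamma_{j+1}-\Gamma_j+o(1)$. Their proof gives the error $O(t^{-\alpha})$ with $\alpha<1/4$. Earlier, Zwilling [Z] studied the interaction and slow motion of parallel layers for this flow.

For other equations, del Pino and Gkikas [dPG] constructed ancient multi-layer Allen–Cahn solutions, and Jendrej and Lawrie [JL1, JL2] classified kink clusters of scalar wave equations. I know of no earlier asymptotic stability or classification theorem for multi-interface solutions of (1).

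### New results

**Theorem 1 (stability and universality).** *Let $k\ge0$.*

*(a) There is $\eta_k>0$ such that every $u_0\in\mathcal U_k(\eta_k)$ generates a $k$-cluster. The set of all data that generate $k$-clusters is open in $X$.*

*(b) If $k\ge2$, then for every $k$-cluster there is $x_*\in\mathbb R$ such that*
$$\|u(t,\cdot+x_*)-z_{\Gamma(t)}\|_{H^2}=O(t^{-1/2}\log t),\qquad \lim_{t\to\infty}tF(u(t))=\frac{\sigma k(k^2-1)}{48\mu^2}.$$
*In particular, for large $t$ the solution has exactly $k$ zeros, located at $x_*+\Gamma_j(t)+O(t^{-1/2}\log t)$. A $0$-cluster converges exponentially in $H^2$ to $-1$, and a $1$-cluster to a translate of $\omega$.*

No symmetry is assumed, and the initial gaps need not be comparable.

The next theorem replaces closeness to $z_a$ by an energy condition. Define
$$I(\xi)=\int_{-1}^1\sqrt{2(W(s)+\xi)_+}\,ds\quad(-h<\xi<0),\qquad \Lambda=\int_{-h}^0\frac{d\xi}{\sqrt{I(\xi)}},\qquad \kappa=2\Lambda^2 .$$
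Since $I(\xi)\asymp\xi+h$, the constant $\kappa$ is finite. Zeros are counted without multiplicity.

**Theorem 2 (threshold).**

*(a) There are numbers $\beta_k>0$, $k\ge0$, with $k\beta_k\to\kappa$ and the following property. If $u_0\in X$ has exactly $k$ zeros and $F(u_0)<\beta_k$, then $u(t)$ has exactly $k$ zeros for all $t\ge0$, and $u$ is a $k$-cluster.*

*(b) For every $k\ge0$, equation (1) has a stationary solution $U_k\in X$ with exactly $k$ zeros and $F(U_k)>0$. Moreover $kF(U_k)\to\kappa$. These solutions are not clusters, so $\kappa$ cannot be increased in (a).*

**Corollary 3.** *Let $u$ be any solution in $X$, and let $N(t)$ be its number of zeros. The following are equivalent:*

1. *$u$ is a $k$-cluster for some $k$.*
2. *$F(u(t))=o(t^{-1/4})$.*
3. *$F(u(t))\to0$ and $\liminf_{t\to\infty}N(t)F(u(t))<\kappa$.*

I do not prove that the rate $t^{-1/2}\log t$ is optimal, and I do not know whether $F(u(t))\to0$ alone forces $u$ to be a cluster.

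The proofs are independent of [LY]. The modulation method goes back to Carr–Pego [CP] and Fusco–Hale [FH], and the use of energy–dissipation inequalities is in the spirit of Otto–Reznikoff [OR]. Côte and Zaag [CZ] treat a related first-order Toda system in logarithmic time. Here translation invariance replaces the correctors of [LY], and an action–angle inequality replaces the zero-number principle, which is not available at fourth order.

## 2. Preliminaries

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product. Put
$$v=u_{xx}-W'(u),\qquad L_u=-\partial_x^2+W''(u),\qquad w=L_uv,\qquad \xi=\tfrac12u_x^2-W(u).$$
Then (1) reads $u_t=w$, and
$$L_uu_x=-v_x,\qquad \xi_x=vu_x,\qquad \|\xi\|_\infty\le\|v\|\|u_x\|\le2\sqrt{EF}. \tag{2}$$
Fix $b_*\in(0,1)$ with $\inf_{[b_*,\infty)}W''>0$. Since $W(s)\ge c(|s|-1)^2$, bounds on $E$ and $F$ give bounds on $\|u\|_\infty$ and $\|u_x\|_{H^1}$.

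**Well-posedness.** After subtracting $-1$ or $\omega$, equation (1) becomes $\psi_t+\psi_{xxxx}=\mathcal N(\psi)$. Here $\mathcal N:H^2\to L^2$ is smooth and Lipschitz on bounded sets. Semilinear theory [H, Chapter 3] gives a unique maximal solution that depends continuously on the data. For $t>0$ it lies in $H^4$ and is $C^1$ with values in $H^2$. It is global unless its $H^2$ norm blows up.

We have $\dot F=-\|w\|^2$ and $\dot E=-\langle v,w\rangle$. Hence, for $t\le t'$,
$$\|u(t')-u(t)\|\le\sqrt{(t'-t)F(t)},\qquad |E(t')-E(t)|\le\sqrt{2(t'-t)}\,F(t). \tag{3}$$
So all solutions are global.

**Transversality.** For each $r\in(0,h)$ there is $s_r\in(0,1)$ such that, pointwise,
$$|u|\le s_r,\quad \xi\ge-h+r\quad\Longrightarrow\quad|u_x|\ge s_r. \tag{4}$$
Where this applies, $|u|$ rises monotonically from a zero to $s_r$ within distance $1$. The rise contributes at least $s_r^2$ to $\int u_x^2$. In particular,
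$$\|\xi\|_\infty\le h/2\quad\Longrightarrow\quad u\text{ has at most }CE(u)\text{ zeros, all simple.} \tag{5}$$

## 3. Estimates near a multi-kink

Constants in Sections 3 and 4 may depend on $k$. Write $z=z_a$, $\ell=\ell(a)$, $\epsilon=e^{-\mu\ell}$ and
$$\omega_j=(-1)^{j+1}\omega(\cdot-a_j),\qquad e_j=\omega_j',\qquad \mathcal R=z''-W'(z),\qquad p_j=\frac{2\mu^2A^2}{\sigma}e^{-\mu(a_{j+1}-a_j)} .$$
Set $p_0=p_k=0$. Let $D$ be the positive definite $(k-1)\times(k-1)$ matrix given by $(Dp)_j=2p_j-p_{j-1}-p_{j+1}$. Put $f_j=p_j(Dp)_j$ and $f_0=f_k=0$. If $k\le1$, every term containing $\epsilon$ is read as zero.

**Lemma 4.** *For $\ell$ large:*

*(a) $\|\mathcal R\|+\|L_ze_j\|\lesssim\epsilon\sqrt\ell$. For $i\ne j$, $\|e_ie_j\|\lesssim\epsilon\sqrt\ell$ and $|\langle e_i,e_j\rangle|+|\langle e_i',e_j\rangle|\lesssim\epsilon\ell$.*

*(b) $\langle\mathcal R,e_i\rangle=\sigma(p_{i-1}-p_i)+O(\epsilon^2\ell)$.*

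*(c) $\langle L_ze_{i+1},e_i\rangle=\mu\sigma p_i+O(\epsilon^2\ell)$, and $\langle L_ze_j,e_i\rangle=O(\epsilon^2\ell)$ if $|i-j|\ge2$.*

*(d) $\|g\|_{H^2}\lesssim\|L_zg\|$ whenever $g\in H^2$ is orthogonal to all $e_j$.*

*Proof.* Put
$$\theta_j=e^{-\mu|x-a_j|},\qquad S=\sum_{i<j}\theta_i\theta_j,\qquad Q_j=W''(\omega_j)-\mu^2,\qquad \chi_j=\omega_j-\operatorname{sgn}\omega_j .$$
The functions $Q_j,\chi_j,e_j,e_j'$ are $O(\theta_j)$. Also $S\lesssim\epsilon$ and $\int S\lesssim\epsilon\ell$, so $\|S\|\lesssim\epsilon\sqrt\ell$.

On each component of $\mathbb R\setminus\{a_1,\dots,a_k\}$ we have $z=\varsigma+\sum_j\chi_j$ with $\varsigma=\pm1$. Call $j$ *far* if $a_j$ is not an endpoint of that component. Then $\theta_j\le\epsilon$ there. Let $J_i=(a_{i-1},a_{i+1})$, with $a_0=-\infty$ and $a_{k+1}=\infty$.

Taylor's formula in $\beta$ gives
$$W'(\varsigma+\alpha)+W'(\varsigma+\beta)-W'(\varsigma+\alpha+\beta)=\big(\mu^2-W''(\varsigma+\alpha)\big)\beta+O(|\alpha|\beta^2).$$
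Apply this to $\mathcal R=\sum_jW'(\omega_j)-W'(z)$ on the component to the right of $a_i$, with $\alpha=\chi_i$ and $\beta=\chi_{i+1}$. (Set $\chi_{k+1}=\theta_{k+1}=0$.) Expanding the far terms to first order, we get
$$\mathcal R=-Q_i\sum_{j\ne i}\chi_j+O\Big(\theta_i\theta_{i+1}^2+\sum_{j\text{ far}}\theta_j(\theta_{i+1}+\theta_j)\Big). \tag{6}$$
The mirror formula holds to the left of $a_i$.

(a) Formula (6) gives $|\mathcal R|\lesssim S$. Next, $L_ze_j=(W''(z)-W''(\omega_j))e_j$. The first factor is $O(\sum_{m\ne j}\theta_m)$. On $J_j$ this holds because $z=\omega_j+\sum_{m\ne j}\chi_m$, and off $J_j$ because $\theta_j$ is not the largest of the $\theta_m$. Thus $|L_ze_j|\lesssim S$, and (a) follows.

(b) The error in (6) times $\theta_i$ is $O(\epsilon S)$. Off $J_i$ we have $|\mathcal Re_i|\lesssim\epsilon S$. If $|i-j|\ge2$, then $\int\theta_i\theta_j\lesssim\epsilon^2\ell$. Therefore
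$$\langle\mathcal R,e_i\rangle=-\sum_{j=i\pm1}\int_{J_i}Q_ie_i\chi_j+O(\epsilon^2\ell).$$
On $J_i$ we have $\chi_{i+1}=(-1)^iAe^{\mu(x-a_{i+1})}+O(\theta_{i+1}^2)$, and $e_{i+1}/\mu$ has the same expansion. The remainder contributes $O(\epsilon^2\ell)$, and extending the main integral to $\mathbb R$ costs $O(\epsilon^2)$. Since
$$\int(W''(\omega)-\mu^2)\omega'e^{\mu x}dx=\big[(\omega''-\mu\omega')e^{\mu x}\big]_{-\infty}^{\infty}=-2\mu^2A,$$
we obtain
$$\int_{J_i}Q_ie_i\chi_{i+1}=\sigma p_i+O(\epsilon^2\ell),\qquad \int_{\mathbb R}Q_ie_ie_{i+1}=\mu\sigma p_i+O(\epsilon^2\ell). \tag{7}$$
By reflection, $\int_{J_i}Q_ie_i\chi_{i-1}=-\sigma p_{i-1}+O(\epsilon^2\ell)$. This proves (b).

(c) We have $W''(z)=\mu^2+\sum_jQ_j+O(\epsilon)$ uniformly. A product of three distinct $\theta_j$ is at most $\epsilon S$, because one index is far. So the first claim follows from (7). The second follows from $\int\theta_i\theta_j\lesssim\epsilon^2\ell$.

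(d) Suppose not. Then there are $\ell_n\to\infty$ and orthogonal $g_n$ with $\|g_n\|_{H^2}=1$ and $\|L_{z_n}g_n\|\to0$. Any weak limit of $g_n(\cdot+a_j^n)$ is an $L^2$ solution of $L_\omega g=0$ orthogonal to $\omega'$, so it is zero. Hence $(W''(z_n)-\mu^2)g_n\to0$ in $L^2$. Then $(-\partial_x^2+\mu^2)g_n\to0$ in $L^2$, a contradiction. ∎

**Modulation.** The map $a\mapsto(\langle u-z_a,e_i\rangle)_i$ has Jacobian $\sigma\,\mathrm{Id}+O(\epsilon\ell+\|u-z_a\|)$. By the implicit function theorem, for $\eta\le\bar\eta$ small, each $u\in\mathcal U_k(\eta)$ can be written as
$$u=z_a+\phi,\qquad \langle\phi,e_j\rangle=0,\qquad \|\phi\|_{H^2}\lesssim\eta,\qquad \ell(a)\ge1/\eta-1 .$$
Such a $u$ has exactly $k$ zeros, at $a_j+O(\|\phi\|_{H^2})$. Hence the local choices of $a$ agree, and $a$ is a $C^1$ function of $u$.

**Proposition 5.** *Let $\bar\eta$ be small and $u\in\mathcal U_k(\bar\eta)$. Put $\delta=\|v\|$ and $\lambda=|\log\delta|$. Then*
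$$\epsilon\lesssim\delta,\qquad\|\phi\|_{H^2}\lesssim\delta\sqrt\lambda. \tag{8}$$
*If also $v\in H^2$, then*
$$\delta^2\lesssim\|w\|,\qquad \langle w,e_i\rangle=\mu\sigma(f_i-f_{i-1})+O(\delta\lambda\|w\|), \tag{9}$$
*and for $k\le1$ we have $\delta\lesssim\|w\|$.*

*Proof. Step 1.* We have $v=\mathcal R-L_z\phi+O(\phi^2)$, so $\delta$ is small. Lemma 4 gives $\|\phi\|_{H^2}\lesssim\delta+\epsilon\sqrt\ell$, and then
$$\langle v,e_i\rangle=\sigma(p_{i-1}-p_i)+O(\epsilon^2\ell+\delta^2). \tag{10}$$
Summing from $p_0=0$ gives $\epsilon\lesssim\delta+\epsilon^2\ell$, so $\epsilon\lesssim\delta$. By monotonicity, $\epsilon\sqrt\ell\lesssim\delta\sqrt\lambda$ and $\epsilon\ell\lesssim\delta\lambda$. This proves (8). If $\delta=0$, then $k\le1$ and $\phi=w=0$, so we may assume $\delta>0$.

*Step 2.* Put $L=L_u$. Then $\|Le_j\|\lesssim\delta\sqrt\lambda$, and Lemma 4(d) also holds for $L$. Write $v=\sum_jd_je_j+g$ with $g$ orthogonal to all $e_j$. From (10) and $Lg=w-\sum_jd_jLe_j$ we get
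$$|d_i|\lesssim\delta,\qquad d_i=p_{i-1}-p_i+O(\delta^2\lambda),\qquad \|g\|\lesssim\|w\|+\delta^2\sqrt\lambda. \tag{11}$$

Consider the symmetric matrix $M_{ij}=\langle Le_j,e_i\rangle$. For $i\ne j$, replacing $L$ by $L_z$ changes $M_{ij}$ by $O(\|\phi\|\|e_ie_j\|)=O(\delta^2\lambda)$. So Lemma 4(c) gives the off-diagonal entries.

The diagonal entries depend on $\phi$ at leading order, but we need only the row sums. Using $\sum_je_j=u_x-\phi_x$, the identity $Lu_x=-v_x$, and $\langle e_i,e_i'\rangle=0$, we find
$$\sum_jM_{ij}=\langle v,e_i'\rangle-\langle\phi_x,Le_i\rangle=O(\|w\|+\delta^2\lambda).$$
Since $d_{i+1}-d_i=(Dp)_i+O(\delta^2\lambda)$,
$$\begin{aligned}\langle w,e_i\rangle&=\sum_{j\ne i}M_{ij}(d_j-d_i)+d_i\sum_jM_{ij}+\langle g,Le_i\rangle\\&=\mu\sigma(f_i-f_{i-1})+O\big(\delta\lambda(\|w\|+\delta^2)\big).\end{aligned} \tag{12}$$

*Step 3.* Summing (12) from $f_0=0$ gives $|f_i|\lesssim\|w\|+\delta^3\lambda$. Hence
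$$\epsilon^2\lesssim p\cdot Dp=\sum_if_i\lesssim\|w\|+\delta^3\lambda .$$
By (11) and $\|g\|\le\delta$, we also have $\delta^2\lesssim\epsilon^2+\delta\|w\|+\delta^3\lambda$. Thus $\delta^2\lesssim\|w\|$, and $\delta\lesssim\|w\|$ if $k\le1$. Inserting this in (12) proves (9). ∎

## 4. Proof of Theorem 1

### 4.1. Solutions starting near a multi-kink

Let $u_0\in\mathcal U_k(\eta_k)$ with $\eta_k\ll\bar\eta$. The quantity $\delta(t)$ is nonincreasing, and $\delta(0)\lesssim\eta_k$. By (8), as long as $u(t)\in\mathcal U_k(\bar\eta)$, it lies in $\mathcal U_k(\bar\eta/2)$. By continuity it stays there for all time.

We have $\delta\dot\delta=-\|w\|^2\le-c\delta^4$, so $\delta\lesssim t^{-1/2}$. By (8), $u$ is a $k$-cluster.

Differentiating $\langle\phi,e_i\rangle=0$ gives
$$\sigma\dot a_i+\langle w,e_i\rangle=O(\delta\lambda|\dot a|),$$
so $|\dot a|\lesssim\|w\|$. If $k\le1$, then $\dot\delta\le-c\delta$ and $|\dot a|\lesssim-\dot\delta$. This gives exponential convergence.

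Now let $k\ge2$. By (9),
$$\dot a_i=\mu(f_{i-1}-f_i)+r_i,\qquad |r_i|\lesssim\delta\lambda\|w\|\lesssim\frac{\lambda\|w\|^2}{\delta}=-|\log\delta|\,\dot\delta .$$
Therefore, for large $t$,
$$\int_t^\infty|r_i|\lesssim\delta|\log\delta|\lesssim t^{-1/2}\log t. \tag{13}$$
Summing the equations over $i$ shows that $\frac1k\sum_ia_i=x_*+O(t^{-1/2}\log t)$ for some $x_*$.

### 4.2. The gaps

Let $q_j=j(k-j)/2$, so that $(Dq)_j=1$. Put
$$\tau=\tfrac12\log t,\qquad y=\mu\sqrt{2t}\,p,\qquad \zeta_j=\log\frac{y_j}{q_j}=\mu\big[(\Gamma_{j+1}-\Gamma_j)-(a_{j+1}-a_j)\big].$$
The equations for $a$, together with (13), become
$$\frac{d\zeta}{d\tau}=-DG+\rho,\qquad G_j=y_j(Dy)_j-q_j,\qquad \int_\tau^\infty|\rho|\lesssim\tau e^{-\tau}. \tag{14}$$
Here $G=\nabla_\zeta\Psi$, where
$$\Psi=\tfrac12(y-q)\cdot D(y-q)+\sum_jq_j(e^{\zeta_j}-1-\zeta_j).$$
The function $\Psi$ is nonnegative and proper in $\zeta$. It is strictly convex in $y$, so its only critical point is $\zeta=0$. Since $|G|\lesssim1+\Psi$,
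$$\frac{d\Psi}{d\tau}\le-c|G|^2+C(1+\Psi)|\rho| .$$
By Gronwall's inequality, $\Psi$ is bounded. It follows that $\Psi$ converges and that $\int^\infty|G|^2<\infty$. So $\zeta\to0$ along a sequence. Hence $\Psi\to0$, and $\zeta\to0$.

For the rate, let $B=D\operatorname{diag}(q)$. Then $DG=(B+B^2)\zeta+O(|\zeta|^2)$. The matrix $B$ is self-adjoint for the product $(\zeta,\zeta')_q=\sum q_j\zeta_j\zeta_j'$, and
$$(B\zeta,\zeta)_q=|\zeta|_q^2+\sum_{j=1}^{k-2}q_jq_{j+1}(\zeta_{j+1}-\zeta_j)^2 .$$
Thus $B+B^2\ge2$. For large $\tau$ we get $\frac d{d\tau}|\zeta|_q\le-\frac32|\zeta|_q+C|\rho|$ almost everywhere. Using (14) on unit intervals gives $|\zeta|\lesssim\tau e^{-\tau}$.

Since $\sum_j\Gamma_j=0$, we conclude that $a_j=x_*+\Gamma_j+O(t^{-1/2}\log t)$. With (8), this is the $H^2$ estimate in Theorem 1(b).

Every interval $[t,t+\sqrt t]$ contains a time at which $\|w\|^2\lesssim t^{-3/2}$. At such times, (11) gives
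$$2F=\sigma\,p\cdot Dp+o(1/t)=\frac{\sigma}{2\mu^2t}\sum_jq_j+o(1/t).$$
Since $\sum_jq_j=k(k^2-1)/12$ and $F$ is monotone, the limit of $tF$ follows.

### 4.3. Compactness, and general clusters

Suppose that $u\in X$, that $\ell(a)$ is large, and that $\phi=u-z_a$ is small in $L^\infty$. Then $\phi\in H^2$ and
$$(-\partial_x^2+\mu^2)\phi=\mathcal R-v+(\mu^2-W''(z))\phi+O(\phi^2).$$
Since $\|\mu^2-W''(z)\|\lesssim1$, this yields
$$\|u-z_a\|_{H^2}\lesssim\|v\|+\epsilon\sqrt\ell+\|u-z_a\|_\infty. \tag{15}$$

**Lemma 6.** *Let $u$ be a solution with $E(u(t_n))$ bounded for some $t_n\to\infty$. Put $F_\infty=\lim_{t\to\infty}F(u(t))$.*

*(a) If $F_\infty=0$, then $u$ is a $k$-cluster for some $k$.*

*(b) If $F_\infty>0$, then a subsequence of translates of $u(t_n)$ converges in $C^1_{\rm loc}$ to a stationary solution $U$ with $E(U)<\infty$ and $0<F(U)\le F_\infty$.*

*Proof.* (a) By (2), $\|\xi(t_n)\|_\infty\to0$. By (5), along a subsequence $u(t_n)$ has a fixed number $k$ of zeros $a_j^n$, all simple.

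Every sequence of translates of $u(t_n)$ has a $C^1_{\rm loc}$ limit point. This is a bounded solution of $U''=W'(U)$ with $\xi=0$, so it is $\pm1$ or a translate of $\pm\omega$. Translating by the zeros shows that $\ell(a^n)\to\infty$.

Each such limit is determined by its zero and its signs. So it is also the limit of the same translates of $z_{a^n}$. Hence $\|u(t_n)-z_{a^n}\|_\infty\to0$.

(b) Since $\int^\infty\|w\|^2<\infty$, there are $t_n'\in[t_n,t_n+1]$ with $\|w(t_n')\|\to0$ and $\|u(t_n')-u(t_n)\|\to0$. By (3), $E(u(t_n'))$ is bounded. At these times the set $\{|u|<b_*\}$ therefore has bounded measure.

The identity $\langle w,v\rangle=\int v_x^2+W''(u)v^2$ now gives $c\|v\|^2\le o(1)+C\|v\|_\infty^2$. Thus $|v(t_n',x_n)|\ge c'>0$ for some points $x_n$. Also $v(t_n')$ is bounded in $H^2$, because $v_{xx}=W''(u)v-w$. Translate by $x_n$ and pass to the limit. The same translates of $u(t_n)$ have the same limit. ∎

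Now let $u$ be any $k$-cluster. By (15), $E(u(t_n))$ is bounded. All local limits of translates of $u(t_n)$ have $F=0$, so Lemma 6(b) forces $F_\infty=0$. By (15) again, $u(t_n)\in\mathcal U_k(\eta_k)$ for large $n$.

Sections 4.1 and 4.2 then apply, since a time shift changes $\Gamma$ only by $O(1/t)$. We have also shown that the $k$-clusters are exactly the solutions that enter the open set $\mathcal U_k(\eta_k)$. Continuous dependence gives openness, and Theorem 1 is proved. ∎

## 5. Data below the threshold

### 5.1. Counting zeros by the action

Regard $\xi=\frac12P^2-W(s)$ as a function on the phase plane $(s,P)$. For $0<r<h/2$ put
$$\Omega=\{|s|<1,\ -h<\xi<0\},\qquad \Omega_r=\{|s|<1,\ -h+r\le\xi\le-r\},$$
$$\Delta_r=\{|s|<1,\ \xi\le-h+r\},\qquad \Lambda_r=\int_{-h+r}^{-r}I^{-1/2}d\xi .$$

The annulus $\Omega$ is foliated by closed orbits of $\mathcal X=P\partial_s+W'(s)\partial_P$. Each has half-period $T=I'(\xi)$ and satisfies $\oint P\,ds=2I$.

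Let $\vartheta\in\mathbb R/2\mathbb Z$ be the time elapsed since crossing the positive $P$-axis, divided by $T$. Then $\mathcal X\vartheta=1/T$, and $\vartheta$ is an integer exactly where $s=0$. The function $P^2/I-1/T$ has mean zero on each orbit. So there is a smooth function $Y$ on $\Omega$ with
$$\mathcal XY=P^2/I-1/T. \tag{16}$$

**Lemma 7.** *Let $J$ be a compact interval. Suppose $u\in H^2(J)$ has $n$ zeros and $(u,u_x)\in\Omega_r$ on $J$. Then*
$$\Big|\int_J\frac{u_x^2}{I(\xi)}\,dx-n\Big|\le C_r\Big(1+\int_J|\xi_x|\,dx\Big).$$

*Proof.* The form $P\,ds/I-d\vartheta-dY$ annihilates $\mathcal X$. Hence it equals $m\,d\xi$ for a smooth function $m$. Integrate it along the curve $(u,u_x)$. Both $Y$ and $m$ are bounded on the compact set $\Omega_r$.

At every zero of $u$, the product $uu_x$ changes from negative to positive. So a lift of $\vartheta$ crosses integers only upwards, and its total increment differs from $n$ by at most $1$. ∎

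**Lemma 8.** *There are $\beta_{k,r}>0$ with $\lim_{k\to\infty}k\beta_{k,r}=2\Lambda_r^2$ and the following property. If $u\in X$ has $k$ zeros and $F(u)<\beta_{k,r}$, then the curve $(u,u_x)$ misses $\Delta_r$, and $E(u)\le C_{k,r}$.*

*Proof.* The curve tends to $(\pm1,0)$ at both ends. If it meets $\Delta_r$, it crosses the annulus $\Omega_r$ on two intervals with disjoint interiors. Let $J$ be their union, and put $Z=\int_Ju_x^2/I(\xi)$. By (2), the bound $I\le\sigma$, and Lemma 7,
$$2\Lambda_r\le\int_J\frac{|\xi_x|}{\sqrt{I(\xi)}}\le\|v\|\sqrt Z,\qquad Z\le k+C_r\big(1+\|v\|\sqrt Z\big).$$
Hence
$$2\Lambda_r\le\|v\|\sqrt{k+C_r}+C_r\|v\|^2 .$$
Let $\beta_{k,r}$ be the value of $\frac12\|v\|^2$ for which equality holds. This proves the first assertion and the limit.

Now suppose the curve misses $\Delta_r$. By (4), the set $\Sigma=\{|u|\le s_r\}$ consists of $k$ intervals of length at most $2$, and $u$ is monotone on each. Therefore
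$$\int_\Sigma u_x^2\le2k\sup_\Sigma|u_x|\le2k\big(2h+2\|v\|\|u_x\|\big)^{1/2}.$$
Choose a smooth odd function $\psi$ with $\psi(s)=s-1$ for $s\ge s_r$. For $|s|\ge s_r$ we have $\psi'=1$ and $\psi W'\ge c_r\psi^2$. The identity $\int\psi'(u)u_x^2+\psi(u)W'(u)=-\int\psi(u)v$ then gives
$$\|u_x\|^2+c_r\|\psi(u)\|^2\le\|v\|\|\psi(u)\|+C_{k,r}\big(1+\|v\|\|u_x\|\big)^{1/2}.$$
This bounds $\|u_x\|$ and $\|\psi(u)\|$, hence $\|u\|_\infty$ and $E(u)$. ∎

### 5.2. Stationary solutions of small energy

A stationary solution $U$ of (1) satisfies
$$U''=W'(U)+V,\qquad V''=W''(U)V. \tag{17}$$
Direct differentiation shows that
$$(U'-xV/2)''=W''(U)\,(U'-xV/2). \tag{18}$$

**Lemma 9.** *If $U$ is stationary, $E(U)<\infty$ and $0<F(U)<\infty$, then there is $x_0$ with $U'(x_0)=0$ and $|U(x_0)|\le C\sqrt{F(U)}$.*

*Proof.* We have $U'\in H^1$ and $0\ne V\in H^2$. By (17) and (18), the Wronskian of $U'-xV/2$ and $V$ is constant. It equals $U''V-V^2/2-U'V'$, which is integrable, so it vanishes. Thus $U'=(x-x_0)V/2$ for some $x_0$. Put $b=U(x_0)$. Differentiating at $x_0$ gives $V(x_0)=-2W'(b)$.

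Since $\xi'=(x-x_0)V^2/2$, $\xi(\pm\infty)=0$ and $V$ has isolated zeros, we have $\xi<0$. So $|U|$ never equals $1$. The identity $\int V'^2+W''(U)V^2=0$ excludes $|U|>1$, and it also gives $\|V\|_\infty\lesssim\|V\|$.

By the symmetries, assume $0\le b<1$ and $V'(x_0)\ge0$. Suppose $b>b_*$. Then $V(x_0)>0$, and by continuation $U$ is increasing and $V$ is convex and increasing on $(x_0,\infty)$. This contradicts $V\in L^2$. So $b\le b_*$, and $b\lesssim|W'(b)|\lesssim\|V\|$. ∎

### 5.3. The lower bound for the threshold

By Lemma 9 there is $c_r>0$ such that every stationary solution with $E<\infty$ and $0<F<c_r$ meets the interior of $\Delta_r$. Let $u_0$ have $k$ zeros and satisfy $F(u_0)<\min(\beta_{k,r},c_r)$.

Consider the set of times at which $u(t)$ has exactly $k$ zeros, all simple. It is open, and it contains $0$ by Lemma 8. It is also closed. Indeed, at a limit time the phase curve misses the interior of $\Delta_r$, so all zeros are simple and their number is locally constant. Hence the set is $[0,\infty)$.

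By Lemma 8, $E(u(t))$ is bounded and the phase curve always misses $\Delta_r$. By the choice of $c_r$, this rules out the conclusion of Lemma 6(b). So $F_\infty=0$, and $u$ is a cluster. By Theorem 1 and the zero count, it is a $k$-cluster.

Let $\beta_k$ be the largest number for which the implication in Theorem 2(a) holds. Letting $r\to0$, we have proved
$$\beta_k>0,\qquad\liminf_{k\to\infty}k\beta_k\ge\kappa. \tag{19}$$

## 6. Stationary solutions at the threshold

### 6.1. Shooting

Solve (17) with $(U,U',V,V')(0)$ equal to
$$(b,0,-2W'(b),0),\quad 0<b<1,\qquad\text{or}\qquad(0,0,0,b),\quad b>0 .$$
The first family is even and the second is odd. Solutions exist as long as $U$ stays bounded. In both cases $U'-xV/2$ has zero Cauchy data, so it vanishes by (18). Thus, for $x>0$,
$$V=\frac{2U'}x,\qquad\Big(\frac{U'}{x^2}\Big)'=\frac{W'(U)}{x^2},\qquad \xi'=\frac{2U'^2}x=\frac{xV^2}2. \tag{20}$$
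So $\xi$ increases strictly from $\xi(0)\in[-h,0)$, and all positive zeros of $U$ are simple. Also $U>0$ on an interval $(0,c)$, locally uniformly in $b$.

While $\xi<0$, we have $|U|<1$ and $|U'|\le\sqrt{2h}$. If $\xi$ reaches $0$, then $U$ is strictly monotone afterwards and leaves $[-1,1]$ for good. In that case we say that $U$ *escapes*.

We use two estimates.

**(G1)** *If $0<y_0<y$, $\xi(y_0)\ge-h+r$, $\xi(y)<0$, and $U$ has no zero in $(y_0,y)$, then $(y-y_0)|\xi(y)|^{1/2}\le C_r$.*

To prove this, assume $U>0$ there. By (20), $U'$ changes sign at most once. By (4), the part of $(y_0,y)$ where $U\le s_r$ therefore has measure at most $2$. Elsewhere,
$$|W'(U)|\gtrsim_r\sqrt{W(U)}\ge|\xi(y)|^{1/2}.$$
On the other hand, integrating the second identity in (20) gives $\int_{(y_0+y)/2}^y|W'(U)|\le5\sqrt{2h}$. These bounds give (G1).

**(G2)** *After a zero $y>0$ with $\xi(y)\ge-h+r$, the function $\xi$ gains at least $2s_r^2/(y+1)$ while $|U|$ rises to $s_r$.*

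This follows directly from (4) and (20).

Fix $n\ge0$ and one of the two families. Let $\mathcal A$ be the set of $b$ for which $U$ has at least $n+1$ positive zeros. Let $\mathcal B$ be the set of $b$ for which $U$ escapes and has at most $n$ positive zeros. These sets are open and disjoint.

*The set $\mathcal A$ contains all small $b$.* Put $\nu^2=-W''(0)$. As $b\to0$, the function $U/b$ converges locally to $\cos\nu x+\nu x\sin\nu x$ in the even case, and to $(\sin\nu x-\nu x\cos\nu x)/(2\nu^3)$ in the odd case. Both change sign infinitely often.

*The set $\mathcal B$ contains all $b$ near the upper end of the parameter range.* In the even case, for $b>b_*$, the function $V$ is positive and increasing, as in Lemma 9. In the odd case, $V\ge bx/2$ and $U\ge bx^3/12$ on a fixed interval $[0,c]$, as long as $U\le1$. So for these parameters $U$ escapes without a positive zero.

Hence $b_n=\sup\mathcal A$ is an admissible parameter that belongs to neither set. The corresponding $U$ does not escape, and it has $m\le n$ positive zeros. Fix $y_0\ge1$ beyond all of them.

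By (G1), $\xi=O(x^{-2})$ at infinity. Suppose $U>0$ on $[y_0,\infty)$; the other sign is symmetric. Then $U'/x^2$ decreases to $0$, so $U'>0$ and $\int^\infty U'^2<\infty$. Consequently $W(U)=U'^2/2-\xi$ and $V^2$ are integrable. Thus $U$ or $-U$ lies in $X$.

To see that $m=n$, let $b\in\mathcal A$ tend to $b_n$. The corresponding solution has $m$ zeros in $(0,y_0]$, and its next zero $y$ tends to infinity. By (G1), $\xi(y)\ge-C(y-y_0)^{-2}$. By (G2), $\xi$ then becomes positive while $|U|$ is increasing, so $y$ is the last zero. Therefore $m+1\ge n+1$.

Up to sign, the even and odd families thus give $U_{2n}$ and $U_{2n+1}$. Both have $F>0$, since $V\not\equiv0$.

### 6.2. Their energy as $n\to\infty$

Constants without a subscript are now independent of $n$ and $r$. Put $R=\inf\{x\ge1:\xi(x)\ge-h/2\}$.

*Step 1: all positive zeros lie in $(0,CR]$.* Let $y_1<\dots<y_M$ be the zeros beyond $y_0=R$. Put $\xi_j=\xi(y_j)$ and $\xi_{M+1}=0$. By (G1) and (G2),
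$$y_j-y_{j-1}\le C|\xi_j|^{-1/2},\qquad |\xi_j|\ge\xi_{j+1}-\xi_j\ge c/y_j .$$
Thus $y_j-y_{j-1}\le C\sqrt{y_j}$, and so $y_j\le Cy_{j-1}$. It follows that
$$\log\frac{y_j}{y_{j-1}}\le C\,\frac{y_j-y_{j-1}}{y_j}\le C\int_{\xi_j}^{\xi_{j+1}}|\xi|^{-1/2}d\xi .$$
Summing over $j$ gives $y_M\le CR$.

Next, $(U/x)''=(W'(U)/U+2/x^2)(U/x)$, and the coefficient is bounded below. By Sturm comparison, positive zeros are at least a fixed distance apart. Hence $n\le CR$, and $R\to\infty$.

*Step 2: the main region.* Fix a small $r$. Let $R_1=\inf\{x\ge1:\xi(x)\ge-h+r\}$, and define $R_2$ by $\xi(R_2)=-r$. On $[R_1,R_2]$, (16) and (20) give
$$\frac d{dx}\log\frac{I(\xi)}{x^2}=\frac2x\,\mathcal X(TY),\qquad \frac d{dx}(TY)=\mathcal X(TY)+O_r(1/x),$$
where $TY$ is evaluated at $(U,U')$. So $\log(I/x^2)-2TY/x$ has derivative $O_r(x^{-2})$. The oscillation of $\log(I/x^2)$ on $[R_1,R_2]$ is therefore $O_r(1/R_1)$.

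This first shows that $R_1\gtrsim_rR\to\infty$. With $\varrho=R/\sqrt{I(-h/2)}$, it then gives
$$x=(1+o(1))\,\varrho\sqrt{I(\xi(x))}\qquad\text{uniformly on }[R_1,R_2].$$
In particular, $R_1\asymp\varrho\sqrt r$ for large $n$.

By Lemma 7 and (20), the number of zeros in $[R_1,R_2]$ and the energy there are
$$\int\frac{x\,d\xi}{2I}+O_r(1)=\Big(\frac{\Lambda_r}2+o(1)\Big)\varrho,\qquad \int_{R_1}^{R_2}V^2dx=\int\frac{2\,d\xi}x=\frac{2\Lambda_r+o(1)}\varrho .$$

*Step 3: the outer region.* Beyond $R_2$, the function $\xi$ gains only $r$ in total. By Step 1 and (G2), each zero uses at least $c/R$ of this. So there are at most $Cr\varrho$ zeros there. Also $\int_{R_2}^\infty V^2\le2r/R$.

*Step 4: the inner region.* By the spacing bound, $(0,R_1)$ contains at most $1+C\varrho\sqrt r$ zeros. On this interval, $U^2+U'^2\asymp\xi+h\le r$. Put $H=\xi+h-UU'/x$. Then $H=(1+O(1/x))(\xi+h)$, and
$$xH'=U'^2-UW'(U)-UU'/x=\big(2+O(r)+O(1/x)\big)(\xi+h).$$
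So $xH'\ge\frac32H$ on $[x_1,R_1]$, for a fixed large $x_1$ and all small $r$. Hence $\xi+h\le Cr(x/R_1)^{3/2}$ there. Integration by parts gives
$$\int_{x_1}^{R_1}V^2dx\le\frac{2r}{R_1}+\int_{x_1}^{R_1}\frac{2(\xi+h)}{x^2}\,dx\le\frac{Cr}{R_1}\le\frac{C\sqrt r}\varrho .$$
Finally, $\int_0^{x_1}V^2\le C\int_{x_1}^{x_1+1}V^2$, because $V$ solves a linear second-order equation with a bounded coefficient.

*Conclusion.* By symmetry, $F(U)=\int_0^\infty V^2$. Steps 2–4 give
$$n/\varrho=\Lambda_r/2+O(\sqrt r)+o(1),\qquad \varrho F(U)=2\Lambda_r+O(\sqrt r)+o(1).$$
Multiply these, let $n\to\infty$, and then let $r\to0$. We obtain $nF(U)\to\Lambda^2$, that is, $kF(U_k)\to\kappa$.

Clusters have $F\to0$ by Theorem 1, so $U_k$ is not a cluster. Hence $\beta_k\le F(U_k)$. Together with (19), this proves Theorem 2. ∎

## 7. Proof of Corollary 3

Theorem 1 shows that 1 implies 2.

Assume 2. By (3), the oscillation of $E$ on $[t,2t]$ is $o(t^{1/4})$. Summing over dyadic intervals gives $E=o(t^{1/4})$, so $EF\to0$. By (2) and (5), $N\le CE$ for large $t$. Thus $NF\to0$, which gives 3.

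Assume 3, and choose $t_n\to\infty$ with $N(t_n)F(u(t_n))\le\kappa'<\kappa$. If $N(t_n)$ has a bounded subsequence, then $F(u(t_n))<\beta_{N(t_n)}$ for some $n$, because $F\to0$. Otherwise the same inequality holds for large $n$, because $k\beta_k\to\kappa$. Theorem 2(a), applied at time $t_n$, gives 1. ∎
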